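\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\Vt}{V^{\mathsf t}}
\newcommand{\Vp}{V^{\mathsf p}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Sharp transition thresholds for the planar helical flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B35, 76E30}
\keywords{3-D Navier--Stokes equations, planar helical flow, transition threshold}

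\begin{document}

\begin{abstract}
We determine the transition threshold of the planar helical flow on $\T_{2\pi}^2\times\T_{2\pi\delta}$ for small viscosity $\nu$. For $\delta>1$, Shi and Wang proved stability under perturbations of size $\nu^{7/4}$. We prove it, in the same norm, for size $c\nu$, and this is optimal. The only obstruction at that size is the mean vertical velocity. When it vanishes, uniform stability estimates hold up to size $\nu^{2/3}|\log\nu|^{-8}$, and they fail for smooth data of size $\gg\nu^{2/3}$. We also show that the threshold exponent is $1$ in the open case $\delta=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x=(x_1,x_2)\in\T_{2\pi}^2$ and $y\in\T_{2\pi\delta}$ with $\delta\ge1$. The forced Navier--Stokes system
\begin{equation}\label{NS}
\partial_tU-\nu\Delta U+U\cdot\nabla U+\nabla P=\nu\big(\sin(y/\delta),\cos(y/\delta),0\big),\qquad \nabla\cdot U=0,
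\end{equation}
has the steady solution
$$U^*=\delta^2\big(\sin(y/\delta),\cos(y/\delta),0\big),$$
the \emph{planar helical flow}. We ask how large a perturbation it tolerates as $\nu\to0$.

\subsection{Background and previous works}
The transition threshold problem \cite{TTRD,BGM19} asks for the exponent $\beta$ which separates stable perturbations, of size $\ll\nu^\beta$, from unstable ones. For the 3-D Couette flow in Sobolev spaces, $\beta\le3/2$ was proved in \cite{BGM17} and $\beta\le1$ in \cite{WZ21}. For the Kolmogorov flow, Li, Wei and Zhang \cite{LWZ} obtained $\beta\le7/4$ in three dimensions, and Chen, Jia, Wei and Zhang \cite{CJWZ} obtained $\beta\le1/3$ in two. Matching lower bounds are rare. One is proved in \cite{LMZ} for the 2-D Couette flow, in the sense of transient growth.

Enhanced dissipation by the helical flow was established in \cite{FSW}. The closest earlier work is that of Shi and Wang \cite{SW}. They proved $\beta\le7/4$ for $\delta>1$ in the norm
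$$\|f\|_{X_0}^2=\|P_0f\|_{H^2}^2+\|\nabla_xf\|_{H^2}^2,$$
where $P_0$ is the average in $x$, and they left the nonlinear problem for $\delta=1$ open. We know of no later improvement.

\subsection{Main problem and results}
Write $V=U-U^*=(v_1,v_2,v_3)$ and $\omega_3=\partial_{x_1}v_2-\partial_{x_2}v_1$, and put $L=|\log\nu|$. The datum $V_0$ is divergence free, and $\bar V=(\bar v_1,\bar v_2,\bar v_3)$ is its mean. The positive constants $c_0,\epsilon,\nu_0,C_0$ below depend only on $\delta$, and $0<\nu<\nu_0$.

\begin{theorem}\label{T1}
Let $\delta>1$ and $\|V_0\|_{X_0}\le c_0\nu$. Then the solution is global, and for all $t\geq0$
\begin{gather*}
\|v_3\|_{X_0}+e^{\epsilon\nu^{1/2}t}\big(\|\nabla_x\Delta v_3\|_{L^2}+\|\nabla_x\omega_3\|_{L^2}\big)\le C_0\|V_0\|_{X_0},\\
\|V\|_{X_0}\le C_0\big(\nu^{-3/4}\|V_0\|_{X_0}+\nu^{-1}|\bar v_3|\big).
\end{gather*}
\end{theorem}

This contains all the conclusions of \cite[Theorem 1.1]{SW}, with $7/4$ replaced by $1$. The size $\nu$ is optimal. Indeed, by substitution, the solution of \eqref{NS} with datum $U^*+\bar V$ is
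\begin{equation}\label{drift}
U^\sharp=\bar V+\delta^2\big(\Im(Ze^{iy/\delta}),\Re(Ze^{iy/\delta}),0\big),\quad
Z(t)=\frac{1+i\vartheta e^{-(1+i\vartheta)\nu t/\delta^2}}{1+i\vartheta},\quad \vartheta=\frac{\delta\bar v_3}{\nu}.
\end{equation}
Since $|Z(t)|\to(1+\vartheta^2)^{-1/2}$, a constant vertical velocity $\gg\nu$ wipes out the helical flow.

The flux $\bar v_3$ is conserved, so it is natural to ask for the threshold when it is zero or negligible.

\begin{theorem}\label{T2}
Let $\delta>1$, $|\bar v_3|\le c_0\nu L^{-1}$ and $\|V_0\|_{X_0}\le c_0\nu^{2/3}L^{-8}$. Then the solution is global, and for all $t\geq0$
\begin{equation}\label{stab}
\|U-U^\sharp\|_{L^2}+e^{\epsilon\nu^{1/2}t}\big(\|\Delta v_3\|_{L^2}+\|\omega_3\|_{L^2}\big)\le C_0\|V_0\|_{X_0}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\delta>1$, $M\ge1$ and $0<\nu<\nu_1(M,\delta)$. There is a smooth datum $V_0$ with $\bar V=0$ whose solution is smooth on $[0,\nu^{-1/3}]$ and satisfies
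$$\|V_0\|_{H^s}\le C_sM\nu^{2/3}\quad\text{for all }s,\qquad \|\Delta v_3(\nu^{-1/3})\|_{L^2}\ge c_0M^2\nu^{2/3}.$$
Here $C_s$ depends only on $s$ and $\delta$.
\end{theorem}

Thus, for data without flux, the infimum of the exponents $\beta$ for which \eqref{stab} holds on the ball of radius $\nu^\beta$ is exactly $2/3$. This is so in $X_0$ and in every $H^s$ with $s\ge3$.

\begin{theorem}\label{T4}
Let $\delta=1$ and $\|V_0\|_{X_0}\le c_0\nu L^{-8}$. Then the solution is global, and for all $t\geq0$
$$\|U-U^\sharp\|_{L^2}+e^{\epsilon\nu t}\big(\|\Delta v_3\|_{L^2}+\|\omega_3\|_{L^2}\big)\le C_0L^2\|V_0\|_{X_0}.$$
\end{theorem}

Together with \eqref{drift}, Theorems \ref{T1} and \ref{T4} show that the threshold exponent for unrestricted data is $1$ for every $\delta\ge1$. We do not know whether the logarithms can be removed. Theorem \ref{T3} shows that the uniform estimate fails; it does not assert a transition to turbulence.

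\subsection{Ideas and sketch of the proof}
Incompressibility forces $P_0v_3$ to be constant. The lift-up of the zero mode, which fixes the exponent in \cite{SW}, is therefore given exactly by \eqref{drift}. A change of variables removes it, and energy estimates then give Theorem \ref{T1}.

The exponent $2/3$ has a different origin. Two horizontal waves of size $\varepsilon$ with different directions generate $\Delta v_3\sim\varepsilon^2t^2$, until viscosity acts at $t\sim\nu^{-1/3}$. Theorem \ref{T3} makes this rigorous.

To prove stability up to that size we use two facts. First, a wave with wave vector $k$ outlives the time $\nu^{-1/3}$ only near the heights where $k\cdot\partial_yU^*=0$. Two waves which do so at the same height are almost parallel, and then they hardly interact (Lemma \ref{null}). Second, the Orr--Sommerfeld resolvent maps bounded forces to bounded vertical velocities with only a logarithmic loss (Proposition \ref{OS}). This lets us estimate the time Fourier transform of the solution pointwise, and so avoid the losses in Sobolev embeddings.

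Section 2 contains the reductions and Section 3 the linear estimates. Theorems \ref{T1} and \ref{T2} are proved in Section 4, Theorem \ref{T3} in Section 5, and Theorem \ref{T4} in Appendix A.

\section{Preliminaries}

\subsection{Reduction and notations}
Replace $(x,y,t,U,\nu)$ by $(x/\delta,y/\delta,\delta t,U/\delta^2,\nu/\delta^3)$. Then $y\in\T_{2\pi}$, the horizontal wave vectors are $k\in\delta\mathbb Z^2$, and $U^*=(\bu,0)$ with $\bu=(\sin y,\cos y)$. In all four theorems $|\vartheta|$ is small. Write $Z=Ae^{-i\alpha}$, so that $|A-1|\le2|\vartheta|$ and
$$\dot A/A+i(\bar v_3-\dot\alpha)=\nu(Z^{-1}-1).$$
Define $\tilde V$ by
$$U(t,x,y)=\bar V+A(t)\,(U^*+\tilde V)\big(\tilde t,\,x-t(\bar v_1,\bar v_2),\,y-\alpha(t)\big),\qquad \tilde t=\int_0^tA .$$
Thus $\tilde V$ is $U-U^\sharp$ up to a translation and the factor $A$. Dropping the tildes, we get
\begin{equation}\label{V}
(\partial_t+U^*\cdot\nabla-\nu\Delta-\cP)V+v_3\partial_yU^*+\nabla p=-\operatorname{div}R,\qquad R=V\otimes V,
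\end{equation}
where
$$\cP=\nu(a_2\Delta+a_1\partial_y+a_0),\qquad a_2=A^{-1}-1,\qquad a_0+ia_1=A^{-1}(1-Z^{-1}).$$
Now $V$ has mean zero, so $P_0v_3=0$. The real functions $a_j(t)$ satisfy $|a_j|\lesssim|\vartheta|$ and $|\partial_t^n(a_j-a_j(\infty))|\lesssim|\vartheta|\nu^ne^{-\nu t/2}$ for $n\le2$. Hence the Fourier transform of the even extension of $a_j$ is a point mass plus a function $O(|\vartheta|\nu/(\nu^2+\lambda^2))$, and
\begin{equation}\label{aj}
\int(1+|\lambda|/\nu)^{1/2}\,d|\hat a_j|(\lambda)\lesssim|\vartheta|.
\end{equation}

We work with the Fourier coefficients $f_k(t,y)$ in $x$ and often omit the index $k$. A prime denotes $\partial_y$. Put
$$\jb k=\max(1,|k|),\qquad \nabla f=(\jb kf,f'),\qquad \Delta=\partial_y^2-|k|^2,\qquad \xi=(\jb k^2-\partial_y^2)^{1/2}.$$
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2_y$ and $L^\infty_y$ norms, $\|f\|_{H^s}=\|\xi^sf\|$, and $\|\cdot\|_{p,q}$ for the norm of $L^p_tL^q_y$. Note that $\|f\|_\infty^2\lesssim\|f\|\|\nabla f\|$. For sequences, $\|n\|_{h^s}=\|\jb k^sn_k\|_{\ell^2}$. Implicit constants depend only on $\delta$.

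For $k\ne0$ let $e=e_k=k/|k|$, $e^\perp=(-k_2,k_1)/|k|$ and $b=e\cdot\bu$. The function $b$ is a translate of $\cos y$. For a time frequency $\lambda$ and any $k$, set
\begin{gather*}
\ell=\nu^{1/3},\qquad\sigma=\lambda+k\cdot\bu,\qquad s=s_k=|\sigma'|,\qquad g=g_k=1+s,\\
\gamma_k=\nu\jb k^2+(\nu|k|)^{1/2},\qquad \rho=|\sigma|+\gamma_k+\ell s^{2/3}.
\end{gather*}
Then $\gamma_k\ge\ell^2|k|$. Finally, let $\mu=\epsilon_0\nu^{1/2}$ with $\epsilon_0$ small if $\delta>1$, and $\mu=\nu/2$ if $\delta=1$. Put $\mu_k=\mu$ for $k\ne0$, and $\mu_0=0$.

\subsection{The equations of the modes}
Let $\psi=(v_3)_k$. For $k\ne0$ write
$$V_k=\Vt_k+\Vp_k,\qquad \Vt_k=(e^\perp w,0),\qquad \Vp_k=(ie\psi'/|k|,\psi),\qquad Q=\Delta\psi/|k|.$$
Thus $(\omega_3)_k=i|k|w$. For $k=0$ we have $\psi=Q=0$, and we write $V_k=\Vt_k=(w,0)$ with $w$ a vector of mean zero.

Let $\cH=\partial_t+ik\cdot\bu-\nu\Delta-\cP$. Eliminating the pressure from \eqref{V} gives, for any symmetric $R$,
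\begin{equation}\label{Qw}
\cH Q+ib\psi=F,\qquad \cH w-b\psi=G,
\end{equation}
\begin{equation}\label{FG}
F=|k|(R_{33}-R_{ee})'+i(\partial_y^2+|k|^2)R_{e3},\qquad G=-i|k|R_{e\perp}-R_{\perp3}'.
\end{equation}
The components are those of $R_k$ in the frame formed by $e$, $e^\perp$ and the vertical. For $k=0$ the system is $\cH w=G=-(R_{13},R_{23})'$.

We use two known facts, from \cite{LWZ} and \cite{SW} respectively:
\begin{equation}\label{energy}
\Re\big\langle ik\cdot\bu\,Q+ib\psi,(1+\Delta^{-1})Q\big\rangle=0,\qquad \cH(Q+iw)=F+iG.
\end{equation}
By the \emph{energy estimates} we mean testing the equation of $Q$ with $(1+\Delta^{-1})Q$, and that of $Q+iw$ with itself. In both, the dissipation absorbs $\cP$.

Let $\Pi$ be the average in $y$ if $|k|=1$, and $\Pi=0$ otherwise. Put $f^\circ=f-\Pi f$. Then $\langle Q,(1+\Delta^{-1})Q\rangle\approx\|Q^\circ\|^2$. The case $|k|=1$ occurs only for $\delta=1$.

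\begin{lemma}\label{null}
Let $k=l+m\ne0$. At every $y$,
\begin{gather}
|e_k\cdot\Vt_m|\le\min\big(1,|l|/|k|,|l|/\jb m\big)|w_m|,\label{n1}\\
|k|\,|e_k\cdot\Vt_l|\,|e_k\cdot\Vt_m|\le\min(|l|,|m|,s_l+s_m)|w_l||w_m|.\label{n2}
\end{gather}
Consequently, for $R=V_l\otimes V_m+V_m\otimes V_l$,
\begin{equation}\label{n3}
|k|\,|(R_{ee},R_{e3},R_{33})|\lesssim\min(|l|,|m|)|V_l||V_m|+|\nabla\psi_l||V_m|+|V_l||\nabla\psi_m|.
\end{equation}
\end{lemma}

\begin{proof}
The cases $l=0$ and $m=0$ are immediate. Otherwise \eqref{n1} follows from $|k\times m|=|l\times m|=|k\times l|$. The same identities bound the coefficient in \eqref{n2} by $\min(|l|,|m|)|e_l\times e_m|$. Since $|\bu'|=1$, we have $|e_l\times e_m|\le|e_l\cdot\bu'|+|e_m\cdot\bu'|$, which gives \eqref{n2}. For \eqref{n3} use also $|l||\Vp_l|=|\nabla\psi_l|$ and $|k|\le|l|+|m|$.
\end{proof}

\section{Decay estimates for the linearized equation}

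\subsection{Resolvent estimates}
For $z\in\mathbb C$ with $\Im z=\lambda$, let
$$H=z+ik\cdot\bu-\nu\Delta,\qquad \cL Q=HQ+ib\psi,\qquad\psi=|k|\Delta^{-1}Q .$$
When $k=0$, $H$ acts on functions of mean zero. When $k\ne0$ we write $\sigma=|k|(b-c)$. After a translation in $y$, and a complex conjugation if necessary, we may assume that $b=\cos y$ and $c\ge0$.

\begin{lemma}\label{passive}
Let $-\mu_k\le\Re z\le0$ and $\mathsf m\in\{1,g,\rho^{-1/2}\}$. Then
$$\big\|\mathsf m\big(\rho|u|+(\nu\rho)^{1/2}|\nabla u|+\nu|\nabla^2u|\big)\big\|_\infty\lesssim\|\mathsf mHu\|_\infty .$$
\end{lemma}

\begin{proof}
For $k=0$ this is the usual resolvent estimate for the heat equation. Let $k\neq0$. Since $\mu\ll\rho$, we may take $\Re z=0$. Given $y_0$, put
$$d=\Big(\frac{\nu}{\rho(y_0)}\Big)^{1/2}\le\frac1{|k|},\qquad p(\eta)=\frac{\sigma(y_0+d\eta)}{\rho(y_0)},\qquad a=|k|^2d^2,\qquad q=\frac{\nu|k|}{\rho(y_0)^2}.$$
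Then
\begin{equation}\label{resc}
\frac{\rho(y_0+d\eta)}{\rho(y_0)}=|p|+|p'|^{2/3}+q^{1/2}+a,\qquad (p'')^2+d^2(p')^2=q^2,\qquad p'''=-d^2p'.
\end{equation}
Also, $g(y_0)/g(y_0+d\eta)$ and its inverse are at most $1+a^{1/2}|\eta|$. Hence $\rho$ and $\mathsf m$ vary by bounded factors on an interval of length $\approx d$ about $y_0$. By the equation and interpolation on such intervals, it suffices to bound $\mathsf m\rho|u|$.

Suppose this bound fails. Along a sequence of parameters, $\mathsf m\rho|u|$ has maximum $1$, attained at some $y_0$, while $\|\mathsf mHu\|_\infty\to0$. By \eqref{resc} we may assume that $a,q,d$ converge and that $p$ converges in $C^2_{\rm loc}(\mathbb R)$. The limit of the ratio in \eqref{resc} equals $1$ at $\eta=0$. It is bounded below on $\mathbb R$, because either $a+q>0$, or $p$ is affine and nonzero. So a subsequence of $(\mathsf m\rho)(y_0)u(y_0+d\eta)$ converges locally to a function $v$ with
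$$v''=(a+ip)v,\qquad |v(0)|=1,\qquad |v|\lesssim1+a^{1/2}|\eta|.$$
Then $(|v|^2)''=2a|v|^2+2|v'|^2$. If $a>0$, this forces exponential growth. If $a=0$, then $|v|^2$ is convex and bounded, so $v'=0$. Hence $p=0$ and $q=0$, contradicting \eqref{resc} at $\eta=0$.
\end{proof}

For $|k|>1$, estimates of the following kind appear in \cite{CJWZ}. We give a proof which also covers $|k|=1$. It uses Mourre's differential inequality \cite{Mo} in its weakly conjugate form \cite{BM,BG}. Conjugate operators were applied to shear flows in \cite{GNRS}, and related commutator identities are used in \cite{WZ19,CJWZ}.

When $\Re z\ge0$, put $\|u\|_{\cD}^2=\Re z\,\|u\|^2+\nu\|u\|_{H^1}^2$, and let $\|\cdot\|_{\cD^*}$ be the dual norm.

\begin{lemma}\label{LAP}
Let $k\ne0$, $\Re z\ge-\mu$ and $\cL Q=F_1+F_2$. Then
\begin{equation}\label{K1}
\mathsf D(Q):=|k|^{1/2}\|Q^\circ\|_{H^{-1}}+\nu^{1/2}\|Q^\circ\|_{H^1}\lesssim|k|^{-1/2}\|F_1\|_{H^1}+\nu^{-1/2}\|F_2\|_{H^{-1}}.
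\end{equation}
If $|k|>1$ and $\Re z\ge0$, then also
\begin{equation}\label{K2}
\|Q\|_\cD+|k|^{-1/2}\|\nabla\psi\|+\|b'\psi'\|\lesssim\|\cL Q\|_{\cD^*}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Commutators.} Let $N=-i\partial_y$ and $r=1-\xi^{-2}$. Denote by $n$, $\xi_n$, $r_n$ the symbols of $N$, $\xi$, $r$. Put
$$J=r^{1/2}\cos y\;r^{1/2},\qquad K=r^{1/2}\sin y\;r^{1/2},\qquad D=\tfrac12(NK+KN).$$
The function $u=r^{1/2}Q$ solves $(z+\nu\xi^2+i|k|J)u=r^{1/2}\cL Q$. If $|k|=1$ we work on functions of mean zero, which all these operators preserve.

We have $[N,J]=iK$ and $[N,K]=-iJ$. Since $J+iK$ maps $e^{iny}$ to $(r_nr_{n+1})^{1/2}e^{i(n+1)y}$, the operator $i[J,K]$ has symbol $\frac12r_n(r_{n+1}-r_{n-1})$. Therefore
$$B:=i[J,D]=K^2+\mathsf v,\qquad \mathsf v_n=\frac{2n^2r_n}{\xi_{n-1}^2\xi_{n+1}^2}\approx\frac{n^2}{\xi_n^4}.$$
Write $\|u\|_B^2=\langle Bu,u\rangle$. We claim that $\|\xi^{-1}u\|\lesssim\|u\|_B$. The frequencies $|n|\ge|k|$ are controlled by $\mathsf v$, which settles the case $|k|=1$. If $|k|>1$, then $\|Ku\|$ controls the $\ell^2$ norm of $f_{n+2}-f_n$, where $f=r^{1/2}u$. Comparing $f_n$ with $f_{n+2\lceil|k|\rceil}$ gives $\sum_{|n|<|k|}|f_n|^2\lesssim|k|^2\|u\|_B^2$, as claimed.

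Next, $D=NK+\frac i2J$ is tridiagonal with entries $O(1+|n|)$, and $\mathsf v_{n+1}-\mathsf v_n=O(\xi_n^{-3})$. Also $[K,D]=iJK+\frac i2[K,J]$, so $\|[K,D]u\|\lesssim\|u\|_B$. It follows that
\begin{equation}\label{comm}
\|\xi^{-1}Du\|\lesssim\|u\|_B,\quad |\langle[B,D]u,v\rangle|\lesssim\|u\|_B\|v\|_B,\quad |\langle[\xi^2,D]u,v\rangle|\lesssim\|\xi u\|\|\xi v\|.
\end{equation}

\textbf{Step 2. The differential inequality.} Let $\Re z\ge0$, $0\le\tau\le1$ and $T_\tau=z+\nu\xi^2+|k|(iJ+\tau B)$. For smooth $\phi$ put $u=T_\tau^{-1}\phi$, $u^*=(T_\tau^*)^{-1}\phi$ and $h(\tau)=\langle u,\phi\rangle$. Taking real parts,
\begin{equation}\label{quad}
\|u\|_\cD^2+\tau|k|\|u\|_B^2=\|u^*\|_\cD^2+\tau|k|\|u^*\|_B^2=\Re h .
\end{equation}
We have $\partial_\tau h=-|k|\langle Bu,u^*\rangle$ and $|k|B=[T_\tau,D]-\nu[\xi^2,D]-\tau|k|[B,D]$. Moreover $\langle[T_\tau,D]u,u^*\rangle=\langle Du,\phi\rangle-\langle\phi,Du^*\rangle$. By \eqref{comm} and \eqref{quad},
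$$|\partial_\tau h|\lesssim|h|+\|\xi\phi\|\Big(\frac{|h|}{\tau|k|}\Big)^{1/2},\qquad |h|\le\frac{\|\phi\|_{B^*}^2}{\tau|k|},$$
where $\|\cdot\|_{B^*}$ is dual to $\|\cdot\|_B$. Gronwall's inequality gives
$$|k|^{1/2}|h(0)|^{1/2}\lesssim\tau^{-1/2}\|\phi\|_{B^*}+\tau^{1/2}\|\xi\phi\|.$$
With $\tau=1$ we get $|h(0)|\lesssim|k|^{-1}\|\xi\phi\|^2$. With $\phi=K\phi_1$ and $\tau=|k|^{-1}$ we get $|h(0)|\lesssim|k|^{-2}\|\xi\phi_1\|^2$, because $\|\phi\|_{B^*}\le\|\phi_1\|\le|k|^{-1}\|\xi\phi_1\|$.

\textbf{Step 3. Conclusion.} Polarization and \eqref{quad} give the first inequality below. Duality and \eqref{quad} give the second:
\begin{gather*}
|k|^{1/2}\|\xi^{-1}u\|+\|u\|_\cD\lesssim|k|^{-1/2}\|\xi T_0u\|,\\
|k|^{1/2}\|\xi^{-1}u\|+|k|\|\xi^{-1}Ku\|+\|u\|_\cD\lesssim\|T_0u\|_{\cD^*}.
\end{gather*}
For $|k|>1$, commuting $\sin y$ with $N\xi^{-2}r^{-1}$ shows $\|b'\psi'\|\lesssim|k|\|\xi^{-1}Ku\|+|k|\|\xi^{-2}u\|$. This proves the lemma for $\Re z\ge0$.

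Finally, $(\nu|k|)^{1/4}\|Q^\circ\|\le\mathsf D(Q)$. Splitting a force $F$ at the frequency $\xi=(|k|/\nu)^{1/4}$ bounds the right side of \eqref{K1} by $2(\nu|k|)^{-1/4}\|F\|$. So the term $(\Re z)u$ can be absorbed when $-\mu\le\Re z<0$.
\end{proof}

The next lemma gives a gain near a critical value of $b$. It is a form of vorticity depletion; see \cite{BoM,WZZ,BCJ} for this effect.

\begin{lemma}\label{depl}
Let $0<\kappa\le1/(10|k|)$ and $|c-1|\le\kappa^2$. Suppose that $(b-c)\Delta\psi+b\psi=F_0+F_1$, where $|\langle F_1,\phi\rangle|\le K_1(\|\phi\|+\kappa\|\phi'\|)$ for all $\phi\in H^1$. Then
$$\|\psi\|_\infty\lesssim X:=\kappa^{1/2}\|\nabla\psi\|+|\log\kappa|^{1/2}\|F_0\|_\infty+\kappa^{-1/2}K_1.$$
\end{lemma}

\begin{proof}
Let $\theta=|\sin(y/2)|$, and let $\chi_\kappa\geq0$ be a standard bump of mass one supported in $|y|\le\kappa$. Test the equation with $\chi_\kappa$ and integrate by parts once. Since $\|\nabla((b-c)\chi_\kappa)\|\lesssim\kappa^{1/2}$, we get $|\int\chi_\kappa b\psi|\lesssim X$. Hence $|\psi|\lesssim X$ on $\{\theta\le2\kappa\}$.

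On the arc $I=\{\theta>\kappa\}$ we have $\theta^2\le c-b\le3\theta^2$ and
$$-\psi''+(|k|^2-1)\psi+\frac c{c-b}\psi=\frac{F_0+F_1}{c-b}.$$
Multiply by $(\theta-\kappa)\bar\psi$ and take the real part of the integral over $I$. As $\theta$ is concave on $I$, we have $\int_I\theta'(|\psi|^2)'\ge-CX^2$. With $\phi=(\theta-\kappa)_+\psi/(c-b)$, this yields
$$X_1^2:=\int_I\big(\theta|\psi'|^2+\theta^{-1}|\psi|^2\big)\lesssim X^2+|\langle F_0+F_1,\phi\rangle|.$$
Now $|\phi|\le|\psi|/\theta$ and $|\phi'|\lesssim|\psi'|/\theta+|\psi|/\theta^2$. So $\|\phi\|_{L^1}\lesssim|\log\kappa|^{1/2}X_1$ and $\|\phi\|+\kappa\|\phi'\|\lesssim\kappa^{-1/2}X_1$. Therefore $X_1\lesssim X$, and $\sup_I|\psi|^2\lesssim X^2+\int_I|\psi||\psi'|\lesssim X^2$.
\end{proof}

\begin{proposition}\label{OS}
Let $k\ne0$, $\Re z=-\mu$ and $\cL Q=F$. Then
$$\|\psi^\circ\|_\infty+\|HQ^\circ\|_\infty+|z+\nu||\Pi Q|\lesssim L\|F\|_\infty .$$
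\end{proposition}

\begin{proof}
Let $\|F\|_\infty=1$. The equation and its average read
\begin{equation}\label{avg}
HQ^\circ+ib\psi^\circ+(z+\nu)\Pi Q=F,\qquad (z+\nu)\Pi Q=\Pi F+i\Pi(b\psi^\circ).
\end{equation}
So it suffices to bound $\psi^\circ$. Put $\kappa^2=|1-c|+\gamma_k/|k|$ and $S=|k|\kappa$. Then $\kappa\ge\ell$ and $\nu\le|k|\kappa^4$. Direct integration gives
\begin{equation}\label{int}
\int_\T\frac{dy}{\rho}\le\int_\T\frac{dy}{|k||\cos y-c|+\gamma_k}\lesssim\frac LS .
\end{equation}
Let $Q_1=H^{-1}F$. By Lemma \ref{passive}, $|Q_1|+\nu|\nabla Q_1|^2\lesssim\rho^{-1}$.

\textbf{Case 1: $S\ge1/10$.} Here $|k|^{1/2}\|Q_1\|_{H^{-1}}\lesssim\|Q_1\|_{L^1}\lesssim L$, and $\cL(Q-Q_1)=-ib|k|\Delta^{-1}Q_1$. By \eqref{K1}, $\|\psi^\circ\|_\infty\lesssim|k|^{1/2}\|Q^\circ\|_{H^{-1}}\lesssim L$.

\textbf{Case 2: $S<1/10$.} Let $Q_2=\chi_\kappa\int Q_1$. For $3\kappa\le|y|\le\pi$ we have $\rho\gtrsim|k|y^2$. So the primitive of $Q_1-Q_2$ which vanishes at $\pm\pi$ is $O(L|k|^{-1}(\kappa+|y|)^{-1})$. Also $\|Q_2\|_{H^j}\lesssim LS^{-1}\kappa^{-j-1/2}$ for $0\le j\le3$, and $|z+i|k|b|\lesssim|k|\kappa^2$ on the support of $Q_2$. Consequently
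$$|k|^{1/2}\|Q_1-Q_2\|_{H^{-1}}+\nu^{1/2}\|Q_1-Q_2\|_{H^1}+|k|^{-1/2}\|HQ_2\|_{H^1}\lesssim LS^{-1/2}.$$
Since $\cL(Q-Q_1+Q_2)=HQ_2-ib|k|\Delta^{-1}(Q_1-Q_2)$, \eqref{K1} gives $\mathsf D(Q)\lesssim LS^{-1/2}$. By \eqref{avg} and $|\lambda|\ge1/2$, the same bound holds for $|\Pi Q|$.

Now apply Lemma \ref{depl} with $F_0=-iF$ and $F_1=-i(\mu+\nu\Delta)Q$. We may take
$$K_1=\mu\|Q\|+\nu\kappa^{-1}\|\nabla Q\|\lesssim|k|^{1/2}\kappa\, LS^{-1/2}=L\kappa^{1/2}.$$
Also $\kappa^{1/2}\|\nabla\psi\|\lesssim L$. Hence $\|\psi\|_\infty\lesssim L$.
\end{proof}

\subsection{Enhanced dissipation}
Define
$$\|f\|_E=\|e^{\mu_kt}f\|_{\infty,2}+\nu^{1/2}\|e^{\mu_kt}\nabla f\|_{2,2}+\mathbf 1_{k\ne0}\,\nu^{1/4}\|e^{\mu_kt}f\|_{2,2}.$$
For $\cP=0$, the following is essentially contained in \cite{LWZ,SW}.

\begin{proposition}\label{L2}
Let $\delta>1$ and let $|\vartheta|$ be small. Solutions of \eqref{Qw} satisfy
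$$\|(Q,w)\|_E\lesssim\|(Q,w)(0)\|+\nu^{-1/2}\|e^{\mu_kt}(F,G)\|_{L^2H^{-1}}.$$
Likewise $\|u\|_E\lesssim\|u(0)\|+\nu^{-1/2}\|e^{\mu_kt}\cH u\|_{L^2H^{-1}}$.
\end{proposition}

\begin{proof}
Since $\|\cP u\|_{H^{-1}}\lesssim|\vartheta|\nu\|\nabla u\|$, we may assume $\cP=0$. By \eqref{energy} and the energy estimates, only the last term of the norm needs proof, for $Q$ and for $u$.

For $-\mu\le\Re z\le0$, both $\cL^{-1}$ and $H^{-1}$ have norm $O(\nu^{-1/2})$ on $L^2$. For $\cL$ this follows from Step 3 of Lemma \ref{LAP}. For $H$ it follows from Lemma \ref{passive}, the identity $H^*=\bar H$ and the Riesz--Thorin theorem. By the energy identity for the adjoint and duality, both have norm $O(\nu^{-3/4})$ from $H^{-1}(\T)$ to $L^2$. Plancherel's theorem now treats zero data.

For general data subtract $e^{-\nu^{1/2}t}$ times the unforced solution, which is bounded by the energy estimates. This produces an extra force whose weighted $L^2L^2$ norm is $O(\nu^{1/4})$ times the norm of the datum.
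\end{proof}

\section{Nonlinear stability threshold}

\subsection{The estimates of velocity and vorticity}
All functions are extended by zero to $t<0$, and initial data are included in $F,G$ as Dirac masses at $t=0$. For a function belonging to the mode $k$, put $\hat f(\lambda,y)=\int e^{(\mu_k-i\lambda)t}f\,dt$. We measure the forces by
$$[F,G]_r=\sup_y\big\||\hat F|+g|\hat G|+W_k^{-1}|\hat G'|\big\|_{L^r_\lambda},\qquad W_k=(\jb k/\ell)^{1/2}.$$
We say that $f\in\cA(\gamma)$, respectively $f\in\cB(\gamma)$, with constant $C$ if
\begin{align*}
\sup_y\|\hat f\|_{L^r_\lambda}&\le C\gamma^{-1+1/r}&&\text{for }0\le1/r\le1-1/L,\ \text{respectively}\\
\sup_y\|\hat f\|_{L^r_\lambda}&\le C\nu^{-1/2}\gamma^{-1/2+1/r}&&\text{for }0\le1/r\le1/2-1/L.
\end{align*}
The bounds $|\hat f|\le(|\sigma|+\gamma)^{-1}$ and $|\hat f|\le\nu^{-1/2}(|\sigma|+\gamma)^{-1/2}$ imply these two properties with constant $O(L)$. Note also that $\jb k\cA(\gamma_k)\subset\cB(\gamma_k)$.

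\begin{proposition}\label{point}
Let $|k|\ne1$, let $|\vartheta|L$ be small, and let $[F,G]_\infty\le1$. The solution of \eqref{Qw} satisfies
\begin{equation}\label{p0}
\rho|\hat Q|+g\rho|\hat w|+\nu|\hat V''|\lesssim L^2.
\end{equation}
Moreover, with constants $O(L^3)$, and with $V$ standing for $\Vt_k$ or $\Vp_k$,
\begin{gather}
gV,\ \jb k^{-1}\nabla^2\psi\in\cA(\gamma_k),\qquad g\nabla V,\ (\Vp)''\in\cB(\gamma_k),\label{p1}\\
sw,\ \nabla\psi\in\cA(\ell),\qquad sw'\in\cB(\ell),\qquad g\psi\in\cA(1),\qquad |k|\psi\in\cA(\ell+\jb k^{-1}),\label{p2}\\
V''\in\ell^{-2}\cA(\gamma_k)+W_k\cB(\gamma_k).\label{p3}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{aj} and a Neumann series, Lemma \ref{passive} and Proposition \ref{OS} hold with $\cH$ in place of $H$, provided the suprema are taken over both $\lambda$ and $y$. We omit hats.

\textbf{Step 1. The estimates of $Q$ and $\psi$.} Here $k\ne0$. The two results just quoted give $|\psi|+\rho|Q|+(\nu\rho)^{1/2}|\nabla Q|\lesssim L$. We also have
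\begin{equation}\label{BS}
\psi(y)=-\frac12\int_{\mathbb R}e^{-|k||y-y_1|}Q(y_1)\,dy_1 .
\end{equation}
By Minkowski's inequality, $\jb k^{-1}\nabla^2\psi\in\cA(\gamma_k)$. Since $g\le2|k|$, all the claims about $\Vp$ follow. By \eqref{BS}, \eqref{int} and $\kappa\ge\ell$, we get $|\nabla\psi|\lesssim L^2/\ell$.

Next we show $g|\psi|\lesssim L^2$. This is clear where $s(y)\le2L$. Otherwise, $|\sigma'|\ge s(y)/2$ on the interval $|k||y-y_1|\le s(y)/2$. Changing variables to $\sigma$ shows that this interval contributes $O(L^2/s)$ to \eqref{BS}. The rest contributes $O(L\nu^{-1/2}e^{-s/2})=O(L/s)$.

The claims about $\psi$ in \eqref{p2} follow by interpolating these three bounds in $L^\infty_\lambda$ with $\nabla\psi\in\cA(\gamma_k)$ at $1/r=1-1/L$.

\textbf{Step 2. The estimates of $w$.} Lemma \ref{passive} with $\mathsf m=g$ gives
$$g\big(\rho|w|+(\nu\rho)^{1/2}|\nabla w|+\nu|\nabla^2w|\big)\lesssim L^2 .$$
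As $g\rho/s\ge|\sigma|+\ell$, only \eqref{p3} remains. Let $u=\cH^{-1}G'$, so that $\rho|u|+(\nu\rho)^{1/2}|u'|\lesssim W_k$. Then
$$\cH(w''-u')=i\sigma'u+\big((b\psi)''-2i\sigma'w'-i\sigma''w\big).$$
The bracket is $O(L^2\ell^{-2})$, because $\gamma_k\ge\ell^2|k|$ and $g\rho/s\ge\ell$. It contributes $O(L^2\ell^{-2}\rho^{-1})$ to $w''$. Since $s\le\nu^{-1/2}\rho^{3/2}$, we have $|\sigma'u|\lesssim W_k(\rho/\nu)^{1/2}$. By Lemma \ref{passive} with $\mathsf m=\rho^{-1/2}$, this term contributes $O(W_k(\nu\rho)^{-1/2})$.
\end{proof}

\subsection{The estimates of nonlinear terms}

\begin{lemma}\label{prod}
Let $\gamma',\gamma''\ge\nu$, $\gamma=\gamma'+\gamma''$ and $r\in\{L,\infty\}$. Let $f_1$, $f_2$ belong to the modes $l$, $m$, and let $f_1\in\cA(\gamma')$. Then, up to the product of the constants of $f_1$ and $f_2$,
$$\sup_y\|\widehat{f_1f_2}\|_{L^r_\lambda}\lesssim(1+\gamma)^{1/8}\begin{cases}\gamma^{-1},&f_2\in\cA(\gamma''),\\ (\nu\gamma)^{-1/2},&f_2\in\cB(\gamma'').\end{cases}$$
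\end{lemma}

\begin{proof}
The Fourier transform of $e^{-(\mu_l+\mu_m-\mu_{l+m})|t|}$ has bounded mass, so it suffices to estimate $\hat f_1*\hat f_2$. Use Young's inequality, giving the smallest admissible exponent to the factor with the smaller parameter. This gives the stated bounds with $\nu^{-1/L}(1+\gamma)^{2/L}$ in place of $(1+\gamma)^{1/8}$. We may assume $L\ge16$, and $\nu^{-1/L}\lesssim1$.
\end{proof}

\begin{proposition}\label{bil}
Let $\delta>1$. Suppose each $V_k$ is generated by forces with $[F_k,G_k]_\infty\le n_k$. Then the forces \eqref{FG} associated with $R=V\otimes V$ satisfy
$$[F^{NL}_k,G^{NL}_k]_r\lesssim L^6\ell^{-2}\sum_{l+m=k}n_ln_m,\qquad r\in\{L,\infty\}.$$
The corresponding bilinear estimate also holds.
\end{proposition}

\begin{proof}
Fix $l+m=k$ and put $\Lambda=\max(|l|,|m|)$. The pair $l=m=0$ contributes nothing. We claim that the contributions to $F$, $g_kG$ and $W_k^{-1}G'$ are combinations of the products below and of those with $l,m$ exchanged. The coefficients are bounded and independent of time, and $V$ stands for $\Vt$ or $\Vp$.
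\begin{itemize}
\item[(i)] $\Lambda(gV_l)(gV_m)$, \quad$\Lambda\nabla\psi_l\,V_m$, \quad$\nabla^2\psi_l\,V_m$;
\item[(ii)] $(sw_l)w_m'$, \quad$(sw_l')w_m$, \quad$\nabla\psi_l\,V_m'$, \quad$(g\psi_l)(gV_m')$, \quad$\psi_l(\Vp_m)''$;
\item[(iii)] $|k|W_k^{-1}V_lV_m'$;
\item[(iv)] $\min(1,|l|/\jb m)^{1/2}\,\psi_lV_m''$.
\end{itemize}
For $g_kG$, use $g_k\le g_lg_m$ and note that $\psi_l'/|l|$ is a component of $\Vp_l$. For $W_k^{-1}G'$, use $\jb m\le2\jb k|l|$ when $l\ne0$. In $|k|(R_{33}-R_{ee})'$, the product of $\Vt_l$ and $\Vt_m$ gives the first two terms of (ii), by \eqref{n2}. The other products give $(\nabla\psi_l\,V_m)'$, as in \eqref{n3}. In the same way $|k|^2R_{e3}$ gives $\Lambda\nabla\psi_l\,V_m$. In $R_{e3}''$, the term $\psi_l\,e_k\cdot(\Vt_m)''$ is of type (iv) by \eqref{n1}, and the others appear in (i) and (ii). This proves the claim.

Now apply Proposition \ref{point} and Lemma \ref{prod}, whose bounds decrease in $\gamma$. We omit the factor $L^6n_ln_m$.

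In (i) both factors are of class $\cA$ and $\gamma\ge\max(\ell^2\Lambda,\nu\Lambda^2)$. So $\Lambda\gamma^{-1}(1+\gamma)^{1/8}\lesssim\ell^{-2}$.

In (ii) the factors are of classes $\cA$ and $\cB$ with $\gamma\ge\ell$. The bound is $(\nu\ell)^{-1/2}=\ell^{-2}$.

In (iii) we have $\gamma\gtrsim\max(\ell^2|k|,\nu|k|^2)$. So $(\ell|k|)^{1/2}(\nu\gamma)^{-1/2}(1+\gamma)^{1/8}\lesssim\ell^{-2}$.

In (iv), pair the two parts of \eqref{p3} with $\psi_l\in\cA(1)$ and $|l|\psi_l\in\cA(\ell+|l|^{-1})$ respectively. This bounds $\psi_lV_m''$ by
$$\ell^{-2}+W_m(\nu|l|)^{-1/2}=\ell^{-2}\big(1+(\jb m/|l|)^{1/2}\big),$$
which suffices.
\end{proof}

\subsection{Global nonlinear stability}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal E_k=\|(Q_k,w_k)\|_E$ and $\mathcal F_k=\|\nabla^2V_k\|_E$. We leave the time weights implicit. We have
$$\|V_k\|_E+\|\nabla\psi_k\|_E+\|\psi_k\|_{\infty,\infty}\lesssim\mathcal E_k,\qquad \|f_k\|_{2,\infty}\lesssim(\nu\jb k)^{-1/2}\|f_k\|_E.$$
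By \eqref{FG} and \eqref{n3}, $\|(F,G)\|_{L^2H^{-1}}$ is at most a constant times
$$\sum_{l+m=k}\Big(\min(\jb l,\jb m)\big\||V_l||V_m|\big\|_{2,2}+\|\nabla\psi_l\|_{2,\infty}\|V_m\|_{\infty,2}+\|\psi_l\|_{\infty,\infty}\|V_m'\|_{2,2}\Big).$$
In the first term put the factor of lower frequency in $L^2L^\infty$. Proposition \ref{L2} gives
$$\mathcal E_k\lesssim\|(Q_k,w_k)(0)\|+\nu^{-1}\sum_{l+m=k}\min(\jb l,\jb m)^{1/2}\mathcal E_l\mathcal E_m .$$
Since $\sum\jb m^{1/2}\mathcal E_m\lesssim\|\mathcal E\|_{h^2}$, it follows that
\begin{equation}\label{E}
\|\mathcal E\|_{h^2}\lesssim\|V(0)\|_{X_0}+\nu^{-1}\|\mathcal E\|_{h^2}^2.
\end{equation}

Next apply $\Delta$ to \eqref{V}. The linear part of the pressure solves $\Delta p=-2i\sigma'\psi$, so $\|\cH\Delta V_k\|_{H^{-1}}\lesssim|k|\|V_k\|+\|\nabla^2R_k\|$. By interpolation,
$$\|\nabla^2(V_l\otimes V_m)\|_{2,2}\lesssim\nu^{-1/2}\sum_{j=0}^2\|\nabla^jV_l\|_E\|\nabla^{2-j}V_m\|_E\lesssim\nu^{-1/2}(\mathcal F_l\mathcal E_m+\mathcal E_l\mathcal F_m).$$
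Since $h^1*h^2\subset h^1$, Proposition \ref{L2} gives
\begin{equation}\label{F}
\|\mathcal F\|_{h^1}\lesssim\|V(0)\|_{X_0}+\nu^{-3/4}\|\mathcal E\|_{h^2}+\nu^{-1}\|\mathcal E\|_{h^2}\|\mathcal F\|_{h^1}.
\end{equation}
These estimates are bilinear. So for $\|V(0)\|_{X_0}\ll\nu$ the Picard iteration converges in the norm $\|\mathcal E\|_{h^2}+\nu^{3/4}\|\mathcal F\|_{h^1}$, and the limit has norm $O(\|V(0)\|_{X_0})$. Undoing the reduction adds $U^\sharp-U^*$, which is $O(|\bar V|+|\vartheta|)$ in $X_0$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\varepsilon=\|V(0)\|_{X_0}$.

\textbf{Step 1. Existence.} The initial data contribute $O(\|\nabla V_k(0)\|_\infty)=O(\jb k^{-1/2}\|\nabla^2V_k(0)\|)$ to $[F_k,G_k]_\infty$. This sequence is $O(\varepsilon)$ in $h^{3/2}$, which is a convolution algebra contained in $\ell^1$. As $L^6\ell^{-2}\varepsilon\ll1$, Proposition \ref{bil} and the contraction principle, applied to the forces, give a solution of \eqref{V} with
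\begin{equation}\label{fix}
\big\|[F_k,G_k]_\infty\big\|_{h^{3/2}}\lesssim\varepsilon,\qquad \|n\|_{h^{3/2}}\lesssim L^6\ell^{-2}\varepsilon^2.
\end{equation}
Here $n_k=[F_k^{NL},G_k^{NL}]_\infty+[F_k^{NL},G_k^{NL}]_L$.

By \eqref{p1} and the Hausdorff--Young inequality, $V$ is integrable to the power $L\geq5$ in space-time. In particular $U\otimes U$ is locally square integrable, so $U$ lies in the energy class. By the Ladyzhenskaya--Prodi--Serrin theorem, an energy class solution in $L^5_{t,x,y}$ with $H^1$ datum is the strong solution. So the strong solution is global.

\textbf{Step 2. Bounds at a fixed time.} Proposition \ref{L2} bounds the linear evolution of the datum as required. Let $(Q,w)$ be the remainder, which has zero data and forces $F^{NL},G^{NL}$. Let $f$ be $e^{\mu_kt}(1+\Delta^{-1})Q$ or $e^{\mu_kt}(Q+iw)$. By \eqref{p0}, $\mu_k\|f\|_{2,2}^2\lesssim L^4n_k^2$, and the Fourier transform of $f$ is $O(L^3n_k)$ in $L^\infty_yL^p_\lambda$, where $1/p=1-1/L$.

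By the M.~Riesz theorem, multiplication by $\mathbf 1_{[0,t]}$ increases the last norm by a factor $O(L)$. Parseval's identity and H\"older's inequality then bound the forcing terms in the energy estimates on $[0,t]$ by $CL^4n_k^2$. Hence
$$e^{\mu_kt}\|(Q,w)(t)\|\lesssim L^2n_k .$$
By \eqref{fix}, $L^2\|n\|_{h^{3/2}}\lesssim L^8\ell^{-2}\varepsilon^2\lesssim\varepsilon$. Since $\Delta\psi=|k|Q$ and $(\omega_3)_k=i|k|w$, this proves \eqref{stab}.
\end{proof}

\section{Optimality of the exponent $2/3$}

In this section $\delta>1$ and $\bar V=0$, so $\cP=0$. Put $T=\nu^{-1/3}$, $\tau=t/T$ and $\varepsilon=MT^{-2}$. Data of size $\varepsilon$ are not covered by Theorem \ref{T2}. We construct an approximate solution and control the error on $[0,T]$ by an estimate without logarithms.

\subsection{A linear estimate with damping}
Let $K_0\ge1$ and $\Gamma=\Gamma_k=(K_0+|k|)/T$. In this section, hats denote the Laplace transform on the line $\Re z=\Gamma$, and $\cD$ refers to this value of $\Re z$. Note that $\|f\|_\infty\lesssim T\|f\|_\cD$. Define
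\begin{align*}
Y_k&=\|e^{-\Gamma t}V_k\|_{\infty,2}+\bigg\|\,\|\hat V\|_\cD+\|\nabla\hat\psi\|_\cD+\|\hat\psi\|_\infty+\frac{\Gamma^{1/2}}{\jb k^{1/4}}\Big\|\frac{g\hat\psi}{|\sigma|+\Gamma}\Big\|\,\bigg\|_{L^2_\lambda},\\
\cR_k(\lambda)&=\Gamma^{-1/2}\|(\hat F^0,\hat G^0)\|+\nu^{-1/2}\Big(\|\hat R\|+|k|\|(\hat R_{ee},\hat R_{e3},\hat R_{33})\|+\Big\|\frac{s\hat R_{e3}}{|\sigma|+\Gamma}\Big\|\Big).
\end{align*}

\begin{lemma}\label{damp}
Let $(Q,w)$ solve \eqref{Qw} with zero data, and with the forces \eqref{FG} plus $(F^0,G^0)$. Then $Y_k\lesssim\|\cR_k\|_{L^2_\lambda}$, uniformly in $K_0$. For $k\neq0$ we have $Q=\Delta\Phi+\tilde Q$, where $\cH\Phi=iR_{e3}$, $\Phi(0)=0$ and $\|e^{-\Gamma t}\tilde Q\|_{\infty,2}\lesssim\|\cR_k\|_{L^2_\lambda}$.
\end{lemma}

\begin{proof}
For $k=0$ this is the energy estimate. Let $k\ne0$, fix $\lambda$ and omit hats.

\textbf{Step 1. The estimate of $\Phi$.} We have $\|u\|_\cD\le\Gamma^{-1/2}\|Hu\|$ and $\nu^{1/2}|k|\le\Gamma^{3/2}$. The cross term in $\|i\sigma u+(\Gamma-\nu\Delta)u\|^2$ is at most $2\nu|k|\|u\|\|u'\|\le2\|Hu\|^2$. Hence
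$$\|(|\sigma|+\Gamma)u\|+\nu\|\nabla^2u\|\lesssim\|Hu\|,\qquad \|u\|\lesssim\Big\|\frac{Hu}{|\sigma|+\Gamma}\Big\|,$$
the second bound following from the first by duality. Apply the first to $\Phi$. Apply the second to $\sigma'\Phi$, using $H(\sigma'\Phi)=i\sigma'R_{e3}-\nu(2\sigma''\Phi'+\sigma'''\Phi)$. This gives
$$|k|\|\nabla\Phi\|_\cD+T|k|\|\Phi\|_\cD+\Gamma^{-1/2}|k|^2\|\Phi\|+\nu^{-1/2}\|\sigma'\Phi\|\lesssim\cR_k .$$
The part of $\psi$ due to $\Delta\Phi$ is $|k|\Phi$, and the corresponding velocity has modulus $|\nabla\Phi|$. So their contributions to the integrand of $Y_k$ are $O(\cR_k)$.

\textbf{Step 2. The estimates of $\tilde Q$ and $w$.} Since $b''=-b$, we have $\cL\Delta\Phi=\Delta H\Phi-2i(\sigma'\Phi)'$. Therefore
\begin{gather*}
\cL\tilde Q=\tilde F:=F^0+|k|(R_{33}-R_{ee})'+2i|k|^2R_{e3}+2i(\sigma'\Phi)',\\
H(\tilde Q+iw)=\tilde F+i|k|b\Phi+i(G+G^0).
\end{gather*}
Both right sides are $O(\cR_k)$ in $\cD^*$. Put $\tilde\psi=|k|\Delta^{-1}\tilde Q$. By \eqref{K2},
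$$\|(\tilde Q,w)\|_\cD+\|\tilde\psi\|_\infty+|k|^{-1/2}\|\nabla\tilde\psi\|+\|b'\tilde\psi'\|\lesssim\cR_k .$$
Integrating $(b'|\tilde\psi|^2)'$ from a zero of $b'$ gives $s|\tilde\psi|^2\lesssim|k|^{1/2}\cR_k^2$.

Let $\kappa^2=|1-c|+\Gamma/|k|$ and $S=|k|\kappa$, so that $\nu\le|k|\kappa^4$. We claim that $\|\tilde\psi\|_\infty^2\lesssim S\cR_k^2$. This is clear if $S\ge1/10$. Otherwise it follows from Lemma \ref{depl} with $F_0=0$, $F_1=-i(\tilde F-\Gamma\tilde Q+\nu\Delta\tilde Q)$ and $K_1\lesssim|k|^{1/2}\kappa\cR_k$. Finally,
$$\int_\T\frac{dy}{\sigma^2+\Gamma^2}\lesssim\frac1{\Gamma S},\qquad \int_\T\frac{s\,dy}{\sigma^2+\Gamma^2}\lesssim\frac1\Gamma .$$
Thus $\Gamma\|g\tilde\psi/(|\sigma|+\Gamma)\|^2\lesssim|k|^{1/2}\cR_k^2$.

The bounds in $L^\infty L^2$ follow from the energy estimates for $\tilde Q$, $\tilde Q+iw$ and $\nabla\Phi$, whose forces are all $O(\cR_k)$ in $\cD^*$.
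\end{proof}

\subsection{Growth above the threshold}

\begin{proof}[Proof of Theorem \ref{T3}]
\textbf{Step 1. The approximate solution.} Let $\mathcal O(a)$ denote a sum of terms $a\,e^{ik\cdot(x-t\bu)}f_k(\tau,y)$ with $|k|\lesssim1$, where the profiles $f_k$ are bounded in every $C^j([0,2]\times\T)$, uniformly in $\nu$. Then $\partial_y$ maps $\mathcal O(a)$ to $\mathcal O(aT)$. The operator $\cH$ acts on profiles as $T^{-1}(\partial_\tau+\tau^2s^2)$, up to an error $\mathcal O(aT^{-2})$.

Fix a nonzero real $\chi\in C_c^\infty(-\pi/4,\pi/4)$, and put
$$V^{(1)}=\varepsilon\chi(y)\Big(e^{-\delta^2\tau^3\sin^2y/3}\cos\delta(x_2-t\cos y),\ e^{-\delta^2\tau^3\cos^2y/3}\cos\delta(x_1-t\sin y),\ 0\Big).$$
This field is divergence free, and $\cH V^{(1)}=\mathcal O(\varepsilon^2)$. For $R=V^{(1)}\otimes V^{(1)}$ we have $R_{e3}=R_{33}=0$. Also $R_{ee}=0$ unless $k=(\pm\delta,\pm\delta)$, and for these four vectors
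$$R_{ee}=\frac{k_1k_2}{2|k|^2}\,\varepsilon^2\chi^2e^{-\delta^2\tau^3/3}e^{-itk\cdot\bu}.$$
For them, $\sigma'=k\cdot\bu'$ does not vanish on the support of $\chi$. Let $V^{(2)}$ be the real field with these four modes, with $w=0$ and $\psi=\varepsilon^2e^{-itk\cdot\bu}f_k$, where
$$f_k=-\frac{ik_1k_2\chi^2}{2\sigma'}\int_0^1r\exp\Big(-\frac{\tau^3}3\big(\delta^2r^3+s^2(1-r^3)\big)\Big)dr .$$
Then $Q=-|k|^{-1}T^2\tau^2s^2\psi+\mathcal O(\varepsilon^2T)$, and
$$(\partial_\tau+\tau^2s^2)(\tau^2f_k)=-\frac{ik_1k_2\chi^2}{2\sigma'}\,\tau e^{-\delta^2\tau^3/3}.$$
Hence $\cH Q=-|k|R_{ee}'+\mathcal O(\varepsilon^2)$.

Put $V^a=V^{(1)}+V^{(2)}$, and take $\nu$ so small that $\varepsilon T\le1$. Then $V^{(2)}=\mathcal O(\varepsilon^2T)$, $V^a=\mathcal O(\varepsilon)$ and $v_3^a=\mathcal O(\varepsilon^2)$, uniformly in $M$. The products involving $V^{(2)}$ contribute $\mathcal O(\varepsilon^3T^2)$ to \eqref{FG}. So $V^a$ solves \eqref{Qw}--\eqref{FG} up to a residual $\mathcal O(M\varepsilon^2)$. Moreover
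\begin{equation}\label{big}
\|V^a(0)\|_{H^s}\le C_s\varepsilon,\qquad \|Q_k^a(T)\|\approx\varepsilon^2T^2=M\varepsilon\quad\text{for }k=(\delta,\delta).
\end{equation}
We take $V^a(0)$ as the datum.

\textbf{Step 2. The error.} Let $\eta(\tau)$ be smooth, equal to $1$ for $\tau\le1$ and to $0$ for $\tau\ge2$. We solve for $V^e$ with zero data, with $(F^0,G^0)$ equal to $-\eta$ times the residual, and with
$$R=\eta\,\big(V^a\otimes V^e+V^e\otimes V^a+V^e\otimes V^e\big).$$
Then $V^a+V^e$ solves \eqref{V} on $[0,T]$. We use the norm $\|V^e\|_Y=\sum_k\jb ke^{2|k|}Y_k$. Its time weight $e^{(2-\tau)|k|-K_0\tau}$ is submultiplicative in $k$ for $\tau\le2$, up to the factor $e^{2K_0}$. We estimate the three contributions to $\sum_k\jb ke^{2|k|}\|\cR_k\|_{L^2_\lambda}$.

The residual contributes $O(TM\varepsilon^2)=O(M^3\nu)$.

For the quadratic term we use \eqref{n3}, the bound $s/\Gamma\le T$, and $\jb k\min(\jb l,\jb m)\lesssim\jb l\jb m$. We put one factor in $L^\infty L^2$. The other goes in $L^2L^\infty$, where $V^e_l$ and $\nabla\psi^e_l$ are $O(TY_l)$ and $\psi^e_l$ is $O(Y_l)$. The result is $O(e^{2K_0}\nu^{-5/6}\|V^e\|_Y^2)$.

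In the linear terms, $V^e_l$ meets $V^a_m$ with $|m|\lesssim1$. The ratio of the weights of $k$ and $l$ is smooth in $\tau$ and independent of $K_0$. By \eqref{n3} and $T|v_3^a|\lesssim\varepsilon$, all these terms but one are bounded by
$$C\nu^{-1/2}\varepsilon\,\Gamma_l^{-1/2}Y_l\le CMK_0^{-1/2}Y_l .$$
The exception is the contribution of $\psi_l^e\,e_k\cdot V^a_m$ to the last term of $\cR_k$. For fixed $y$, the norm $\|\hat h/(|\sigma|+\Gamma)\|_{L^2_\lambda}$ is equivalent to the norm of $e^{(ik\cdot\bu-\Gamma)t}h$ in the dual of $\Gamma\|\cdot\|_{L^2_t}+\|\partial_t\cdot\|_{L^2_t}$. Multiplication by a smooth function of $t/T$ is bounded in this norm, since $\Gamma\ge1/T$. Now $e^{itm\cdot\bu}\eta V_m^a$ is $\varepsilon$ times such a function, and $\Gamma_k\approx\Gamma_l$, $s_k\lesssim g_l$. So this term is at most
$$C\nu^{-1/2}\varepsilon\,\Gamma_l^{-1/2}|l|^{1/4}Y_l\le CMK_0^{-1/4}Y_l .$$

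Choose $K_0=C_1M^4$ with $C_1$ large, and then $\nu$ small. By Lemma \ref{damp} and the contraction principle, there is a solution with $\|V^e\|_Y\le C(M)\nu$. It lies in the energy class and in $L^4(0,T;L^\infty)$, so it is smooth by Serrin's criterion.

\textbf{Step 3. The lower bound.} Let $k=(\delta,\delta)$, and write $Q^e_k=\Delta\Phi+\tilde Q$ as in Lemma \ref{damp}. Then $\|\tilde Q(T)\|\le C(M)\nu$. Every term of $R_{e3}$ contains a vertical velocity, so
$$\|\Phi(T)\|\le T^{1/2}\|R_{e3}\|_{2,2}\le C(M)T^{1/2}\big(\varepsilon\nu+\varepsilon^2T^{1/2}\nu+\nu^2\big)\le C(M)\nu^{3/2}.$$
The function $\phi=Q_k^a(T)/\|Q_k^a(T)\|$ satisfies $\|\Delta\phi\|\lesssim T^2$. Hence $|\langle Q_k^e(T),\phi\rangle|\le C(M)\nu^{5/6}=o(\varepsilon)$. By \eqref{big}, $\|Q_k^a(T)+Q_k^e(T)\|\gtrsim M\varepsilon$. In the original variables, $T$ corresponds to the time $\nu^{-1/3}$.
\end{proof}

\appendix
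\section{Nonlinear stability in the case $\delta=1$}

\begin{proof}[Proof of Theorem \ref{T4}]
Here $\mu=\nu/2$, and $|\vartheta|L$ is small by hypothesis. Only the modes $|k|=1$ need new linear estimates.

\textbf{Step 1. The linear estimate.} Let $|k|=1$ and $[F,G]_\infty\le1$, and put $q=\Pi Q$. By \eqref{avg},
\begin{equation}\label{q}
(\partial_t+\nu-\cP)q=f:=\Pi F+i\Pi(b\psi^\circ).
\end{equation}
Proposition \ref{OS} and the Neumann series for $\cP$ give
$$|\hat\psi^\circ|+|\widehat{\cH Q^\circ}|+|\hat f|+(|\lambda|+\nu)|\hat q|\lesssim L .$$
Also $\cH(w-iq)=b\psi^\circ+G-if$, and $f$ is independent of $y$. So the proof of Proposition \ref{point} applies to $(Q^\circ,\psi^\circ,w-iq)$. Thus $V_k$ is the sum of a field satisfying \eqref{p0}--\eqref{p3} and the field $q\,(ie^\perp,-1)$. The latter is independent of $y$ and lies in $\cA(\nu)$ with constant $O(L^2)$.

\textbf{Step 2. The nonlinear estimate.} We claim that Proposition \ref{bil} holds with $\nu^{-1}$ in place of $\ell^{-2}$. We must bound the products (i)--(iv) which contain a factor $q$. If both factors are of this kind, Lemma \ref{prod} gives $\nu^{-1}$.

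Otherwise let $m$ be the mode of the other factor. By \eqref{p1}, this factor either lies in $\jb m^{1/2}\cB(\gamma_m)$ or equals $\jb m^{-1/2}V_m''$. In the first case, Lemma \ref{prod} and $\gamma_m\ge\nu\jb m^2$ give $\nu^{-1}$. In the second, the transform is $O(L^2/\nu)$ in $L^\infty_\lambda$ by \eqref{p0}, and $O(\nu^{-2})$ in $L^3_\lambda$ by \eqref{p3}. It is therefore $O(L^2/\nu)$ in $L^r_\lambda$ for $r\ge L/2$. Young's inequality proves the claim.

\textbf{Step 3. Conclusion.} Put $\varepsilon=\|V(0)\|_{X_0}$. As in the proof of Theorem \ref{T2}, the solution is global, and \eqref{fix} holds with $\nu^{-1}$ in place of $\ell^{-2}$. The energy estimates bound $e^{\mu_kt}\|(Q^\circ,Q+iw)\|$ by a sequence which is $O(\varepsilon)$ in $h^{3/2}$. For the linear evolution of the datum this is immediate, since the dissipation absorbs $\mu$. For the remainder it is Step 2 of that proof.

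It remains to bound $q$. Apart from the initial datum, $\hat f$ is $O(L\varepsilon)$ in $L^r_\lambda$ for $r=L$. For the term $\psi^\circ$ this follows by interpolating its bounds in $L^\infty_\lambda$ and $L^2_\lambda$. Test \eqref{q} with $e^{2\mu t}q$ on $[0,t]$ and use the M.~Riesz theorem again. This gives
$$e^{2\mu t}|q(t)|^2\lesssim\varepsilon^2+L\cdot L\varepsilon\cdot L^2\varepsilon .$$
Hence $e^{\mu t}|q|\lesssim L^2\varepsilon$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGM17} J.~Bedrossian, P.~Germain and N.~Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, \emph{Ann. of Math.} 185 (2017), 541--608.
\bibitem{BGM19} J.~Bedrossian, P.~Germain and N.~Masmoudi, Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions, \emph{Bull. Amer. Math. Soc.} 56 (2019), 373--414.
\bibitem{BCJ} R.~Beekie, S.~Chen and H.~Jia, Uniform vorticity depletion and inviscid damping for periodic shear flows in the high Reynolds number regime, arXiv:2403.13104.
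\bibitem{BoM} F.~Bouchet and H.~Morita, Large time behavior and asymptotic stability of the 2D Euler and linearized Euler equations, \emph{Phys. D} 239 (2010), 948--966.
\bibitem{BG} N.~Boussaid and S.~Gol\'enia, Limiting absorption principle for some long range perturbations of Dirac systems at threshold energies, arXiv:0906.1495.
\bibitem{BM} A.~Boutet de Monvel and M.~M\u{a}ntoiu, The method of the weakly conjugate operator, in \emph{Inverse and Algebraic Quantum Scattering Theory}, Lecture Notes in Phys. 488, Springer, 1997.
\bibitem{CJWZ} Q.~Chen, H.~Jia, D.~Wei and Z.~Zhang, Asymptotic stability of the Kolmogorov flow at high Reynolds numbers, arXiv:2510.13181.
\bibitem{FSW} Y.~Feng, B.~Shi and W.~Wang, Dissipation enhancement of planar helical flows and applications to three-dimensional Kuramoto--Sivashinsky and Keller--Segel equations, \emph{J. Differential Equations} 313 (2022), 420--449.
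\bibitem{GNRS} E.~Grenier, T.~T.~Nguyen, F.~Rousset and A.~Soffer, Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method, arXiv:1804.08291.
\bibitem{LMZ} H.~Li, N.~Masmoudi and W.~Zhao, A dynamical approach to the study of instability near Couette flow, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{LWZ} T.~Li, D.~Wei and Z.~Zhang, Pseudospectral bound and transition threshold for the 3D Kolmogorov flow, \emph{Comm. Pure Appl. Math.} 73 (2020), 465--557.
\bibitem{Mo} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981), 391--408.
\bibitem{SW} B.~Shi and Y.~Wang, Nonlinear stability and transition threshold for the planar helical flow, arXiv:2404.11298.
\bibitem{TTRD} L.~N.~Trefethen, A.~E.~Trefethen, S.~C.~Reddy and T.~A.~Driscoll, Hydrodynamic stability without eigenvalues, \emph{Science} 261 (1993), 578--584.
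\bibitem{WZ19} D.~Wei and Z.~Zhang, Enhanced dissipation for the Kolmogorov flow via the hypocoercivity method, \emph{Sci. China Math.} 62 (2019), 1219--1232.
\bibitem{WZ21} D.~Wei and Z.~Zhang, Transition threshold for the 3D Couette flow in Sobolev space, \emph{Comm. Pure Appl. Math.} 74 (2021), 2398--2479.
\bibitem{WZZ} D.~Wei, Z.~Zhang and W.~Zhao, Linear inviscid damping and enhanced dissipation for the Kolmogorov flow, \emph{Adv. Math.} 362 (2020), 106963.
\end{thebibliography}

\end{document}
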